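\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Dini}{\mathrm{Dini}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Sharp Conditions for Lipschitz Estimates in\\ Almost-Periodic Homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
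We determine the rate of almost periodicity needed for uniform Lipschitz estimates
for elliptic systems in divergence form. Let $\rho$ be the modulus of almost periodicity
of the coefficients. If $\int^\infty\rho(R)\,dR/R<\infty$, the estimates hold up to the
boundary of $C^{1,\Dini}$ domains, for both Dirichlet and Neumann data. For every modulus
that violates this condition, we construct a smooth scalar equation for which they fail.
This settles two questions of Armstrong and Shen. The positive result follows from an
estimate valid for all bounded measurable elliptic coefficients. The same estimate shows
that it suffices for the translates of the coefficients to have a finite entropy integral.
This covers Dini continuous quasi-periodic coefficients with arbitrary frequencies, and
coefficients with infinitely many unseparated scales.
\end{abstract}

\tableofcontents

\section{Introduction}

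The aim of this paper is to find the exact condition on the modulus of almost periodicity
under which uniform Lipschitz estimates hold for the operators
\begin{equation}\label{operator}
\cL_\e=-\dv\big(A(x/\e)\nabla\big),\qquad \e>0 .
\end{equation}
Here $A(y)=(a_{ij}^{\alpha\beta}(y))$, with $1\le i,j\le d$, $1\le\alpha,\beta\le m$ and
$d\ge2$, is real and measurable, but not necessarily symmetric. We always assume that
for some $\mu>0$,
\begin{equation}\label{ell}
A(y)\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A(y)\xi|\le\mu^{-1}|\xi|
\qquad\text{for }y\in\R^d,\ \xi\in\R^{m\times d}.
\end{equation}
Following \cite{S15,AS}, we measure almost periodicity by
\begin{equation}\label{rho}
\rho(R)=\sup_{y\in\R^d}\ \inf_{|z|\le R}\|A(\cdot+y)-A(\cdot+z)\|_{L^\infty(\R^d)} .
\end{equation}
A bounded continuous $A$ is uniformly almost-periodic precisely when $\rho(R)\to0$ as
$R\to\infty$.

If $h$ is a function on a set $U$, let $\omega_h$ be its modulus of continuity and put
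$\|h\|_{C^\Dini(U)}=\|h\|_{L^\infty(U)}+\int_0^1\omega_h(t)\,dt/t$.
A domain is $C^{1,\Dini}$ if it is locally the region above the graph of a function with
Dini continuous gradient. In a bounded domain $\Omega$ of this class, with outer normal
$\mathbf n$, we study the Dirichlet problem
\begin{equation}\label{DP}
\cL_\e(u_\e)=F+\dv h\ \text{ in }\Omega,\qquad u_\e=f\ \text{ on }\partial\Omega,
\end{equation}
where $f\in C^1(\overline\Omega;\R^m)$, and the Neumann problem
\begin{equation}\label{NP}
\cL_\e(u_\e)=F+\dv h\ \text{ in }\Omega,\qquad
\mathbf n\cdot\big(A(x/\e)\nabla u_\e+h\big)=g\ \text{ on }\partial\Omega .
\end{equation}
We fix $p>d$ and measure the data by
\[
\cD=\|F\|_{L^p(\Omega)}+\|h\|_{C^\Dini(\Omega)}+
\begin{cases}
\|\nabla f\|_{C^\Dini(\Omega)}&\text{for \eqref{DP}},\\
\|g\|_{C^\Dini(\partial\Omega)}&\text{for \eqref{NP}}.
\end{cases}
\]
Our two main theorems give matching upper and lower bounds.

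\begin{theorem}\label{thm-main}
Suppose that $A$ satisfies \eqref{ell} and $\|A\|_{C^\Dini(\R^d)}<\infty$. Let $\Omega$ be
a bounded $C^{1,\Dini}$ domain, and let $u_\e\in H^1(\Omega;\R^m)$ be a weak solution of
\eqref{DP} or \eqref{NP}. Then, for $0<\e\le1$,
\begin{equation}\label{main-est}
\|\nabla u_\e\|_{L^\infty(\Omega)}\le
C\exp\Big(C\int_1^{1/\e}\rho(R)\,\frac{dR}{R}\Big)\,\cD ,
\end{equation}
where $C$ depends only on $d,m,\mu,p,\Omega$ and $\|A\|_{C^\Dini(\R^d)}$. If
\begin{equation}\label{dini}
\int_1^\infty\rho(R)\,\frac{dR}{R}<\infty,
\end{equation}
then $\|\nabla u_\e\|_{L^\infty(\Omega)}\le C\cD$ for all $\e>0$, with $C$ depending also
on this integral.
\end{theorem}

\begin{theorem}\label{thm-sharp}
Let $d\ge2$, $m=1$, and let $\rho_0:[1,\infty)\to[0,1]$ be nonincreasing with
$\rho_0(R)\to0$ as $R\to\infty$. There is a symmetric matrix $A$, smooth with all
derivatives bounded, such that $\frac12I\le A\le2I$, $\rho(R)\le\rho_0(R)$ for $R\ge1$,
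and the following hold.

{\rm(i)} The equation $\cL_1(u)=0$ has a solution in $\R^d$ with $u(x)=x_1$ for $|x|\le1$ and
\begin{equation}\label{growth}
\sup_{|x|\le R}|u(x)|\le CR\exp\Big(-c\int_1^R\rho_0(t)\,\frac{dt}{t}\Big)
\qquad\text{for }R\ge1 .
\end{equation}

{\rm(ii)} Let $\Omega$ be a bounded Lipschitz domain containing $0$. Let $K_\e$ be the best
constant in $\|\nabla u_\e\|_{L^\infty(\Omega)}\le K_\e\|F\|_{L^\infty(\Omega)}$, either for
\eqref{DP} with $h=0$, $f=0$, or for \eqref{NP} with $h=0$, $g=0$. Then, for all small $\e$,
\begin{equation}\label{lower}
K_\e\ge c_\Omega\exp\Big(c\int_1^{1/\e}\rho_0(R)\,\frac{dR}{R}\Big).
\end{equation}
Here $c,C>0$ depend only on $d$, and $c_\Omega>0$ only on $d$ and $\Omega$.
\end{theorem}

Thus uniform Lipschitz estimates hold for the whole class of H\"older continuous elliptic
matrices with $\rho\le\rho_0$ \emph{if and only if} $\int_1^\infty\rho_0(R)\,dR/R<\infty$.
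When the integral diverges, \eqref{main-est} gives the true rate of blow-up, up to the
constant in the exponent. In that case \eqref{growth} also produces a nonconstant entire
solution of strictly sublinear growth.

For periodic coefficients, uniform Lipschitz estimates go back to Avellaneda and Lin
\cite{AL} for the Dirichlet problem, and to Kenig, Lin and Shen \cite{KLS} for the symmetric
Neumann problem. The closest predecessor of Theorem \ref{thm-main} is due to Armstrong and
Shen \cite{AS}. They treated H\"older coefficients in $C^{1,\alpha}$ domains, assuming
$\rho(R)\le C(\log R)^{-N}$ with $N>5/2$ for Dirichlet data and $N>3$ for Neumann data.
They asked whether this decay can be substantially relaxed, and whether it can be dropped
altogether. By the theorems above, the estimates hold for every $N>1$, for both problems,
and can fail for $N=1$. Shen and Zhuge \cite{SZ} and Zhuge \cite{Z} later proved large-scale
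estimates for coefficients that are almost-periodic in the sense of Weyl. They assume
logarithmic decay with an exponent $N>3$ for one of a family of averaged moduli $\rho_k$.

Theorem \ref{thm-main} is a special case of an estimate that requires neither continuity
nor almost periodicity. Write
$\|X\|_{S^q_r}=\sup_{x\in\R^d}\big(\fint_{B(x,r)}|X|^q\big)^{1/q}$, and define
\begin{equation}\label{kappa}
\kappa(r)=\sup_{|y|\le2r}\ \inf_{|z|\le r}\|A(\cdot+y)-A(\cdot+z)\|_{S^{p_*}_r},
\end{equation}
where $p_*=p_*(d,m,\mu)<\infty$ is the exponent fixed in \eqref{exponents}. Let
$\kappa_\infty(r)$ be the same quantity with the $L^\infty(\R^d)$ norm. It measures how many
new translates of $A$ appear when the scale is doubled. Clearly
\begin{equation}\label{kappa-le}
\kappa(r)\le\kappa_\infty(r)\le\min\big\{\omega_A(r),\,\rho(r),\,2\mu^{-1}\big\},
\end{equation}
where for $\omega_A$ one takes $z=y/2$.

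\begin{theorem}\label{thm-general}
Suppose only that $A$ satisfies \eqref{ell}. Let $\Omega$ and $u_\e$ be as in Theorem
\ref{thm-main}. Then, for all $\e>0$, $x\in\overline\Omega$ and $0<r\le1$,
\begin{equation}\label{general-est}
\Big(\fint_{B(x,r)\cap\Omega}|\nabla u_\e|^2\Big)^{1/2}
\le C\exp\Big(C\sum_{k\in\Z:\ r\le2^k\le1}\kappa(2^k/\e)\Big)\,\cD,
\end{equation}
where $C$ depends only on $d,m,\mu,p$ and $\Omega$.
\end{theorem}

Local versions, in the interior and at the boundary, are given in Theorem \ref{thm-local}.
For Weyl almost-periodic coefficients, \eqref{general-est} lowers the exponent $3$ of
\cite{SZ,Z} to $1$, provided the first-order modulus $\rho_1$ is formed with $L^{p_*}$
averages. We do not consider the moduli $\rho_k$ with $k\ge2$.

The function $\kappa$ need not be monotone, and it may be summable when $\rho$ decays very
slowly. A convenient criterion involves the metric entropy of the translates of $A$.
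Let $\cN(\delta)$ be the largest number of translates $A(\cdot+y)$ whose mutual distances
in $L^\infty(\R^d)$ exceed $\delta$. In analogy with Dudley's integral \cite{D}, but without
the square root, put
\[
\cE(A)=\int_0^\infty\log_2\cN(\delta)\,d\delta .
\]

\begin{theorem}\label{thm-entropy}
Suppose that $A$ satisfies \eqref{ell} and $\cE(A)<\infty$. Let $\Omega$ and $u_\e$ be as in
Theorem \ref{thm-main}. Then
$\|\nabla u_\e\|_{L^\infty(\Omega)}\le Ce^{C\cE(A)}\cD$ for all $\e>0$, where $C$ depends
only on $d,m,\mu,p$ and $\Omega$.
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $A$ satisfies \eqref{ell} and has one of the following forms.

{\rm(i)} $A(x)=B(Mx)$, where $B$ is $\Z^N$-periodic and Dini continuous in $\R^N$, and
$M\in\R^{N\times d}$.

{\rm(ii)} $A(x)=\sum_{\ell\ge1}B_\ell(x/\e_1,\dots,x/\e_\ell)$, where $\e_j>0$, each
$B_\ell(y_1,\dots,y_\ell)$ is $\Z^d$-periodic in every variable, and
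\[
\|B_\ell\|_\infty\le\delta_\ell,\qquad\max_{j\le \ell}\|\nabla_{y_j}B_\ell\|_\infty\le\delta_\ell,
\qquad\sum_{\ell\ge1}\ell\log(\ell+1)\,\delta_\ell<\infty .
\]
Then the solutions of \eqref{DP} and \eqref{NP} satisfy
$\|\nabla u_\e\|_{L^\infty(\Omega)}\le C\cD$, with $C$ independent of $\e$, of $M$, and of
$(\e_j)$.
\end{corollary}

For H\"older continuous $B$, the interior estimate in case (i) was proved very recently by
Niu, Wang, Xu and Zhuge \cite{NWXZ}, confirming a conjecture from \cite{NZ}. They treat
scalar equations and remark that their theorem extends to systems and to the boundary.
Our proof is different and needs only Dini continuity. Coefficients of type (ii), with an
additional slow variable, were studied by Shen, Xu and Zhuge \cite{SXZ}. Their Lipschitz
estimates assume $\sum\ell^{1+a}\delta_\ell<\infty$ for some $a>0$, together with a
quantitative separation of the scales. No separation is required here.

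We now describe the proofs. As in \cite{ASm,AS,S17}, we run a Campanato iteration in which
the solution is compared, at each scale, with a solution of a constant-coefficient system.
There are two losses in \cite{AS}. Comparing with the limiting homogenized matrix costs one
logarithm, and boundary layers replace the error by its power $2/3$ or $1/2$. To avoid the
first loss we let the constant matrix depend on the scale, as is also done in \cite{NWXZ}.
To avoid the second, we decompose the approximate corrector by the heat semigroup and cut
off each piece at its own wavelength. The result, Theorem \ref{thm-flux}, bounds the flux
defect $(A-\Ah)\nabla u$ in a weak norm, up to the boundary and \emph{linearly} in $\kappa$.
It does not involve the boundary condition, so all cases can be handled together.

Several ingredients come from earlier work. The proof of Theorem \ref{thm-flux} is a
quantitative form of Tartar's method of oscillating test functions \cite{T}, and its statement
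resembles the coarse-graining inequalities of Armstrong and Kuusi \cite{AK}. Controlling
correctors through their translates is an idea from \cite{S15,AGK,SZ}, and the heat flow is
used for this purpose in \cite{AGK,SZ}. For quasi-periodic coefficients, the active scales
are counted in \cite{NWXZ} by means of lattice frequencies. We use a packing argument instead.
The example in Theorem \ref{thm-sharp} is an infinite composition of periodized radial
stretchings. Radial examples of this type are classical for local regularity \cite{Me,JMV}.
For operators with a drift, a limit-periodic counterexample to a Liouville theorem was given
by Rossi \cite{R}.

We end with some notation. We write $B_r=B(0,r)$, $S^q=S^q_1$, and $\fint$ for an average.
The size $|A|$ of a coefficient matrix is its operator norm, and $A^*$ is its adjoint. Unless
stated otherwise, $C$ depends only on $d,m,\mu$. The function $\kappa$ is unchanged by
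translations and rotations of the coordinates, and replacing $A$ by $A(t\,\cdot)$ replaces
$\kappa(r)$ by $\kappa(tr)$. In Sections 2--4 we may therefore take $\e=1$, and we write
$\cL=\cL_1$.

\section{Approximate correctors and a flux estimate}

In this section $A$ is only assumed to satisfy \eqref{ell}.

\subsection{The approximate correctors}

We use the following consequence of the energy and Meyers estimates; see
\cite[Lemma 3.1]{SZ} and the estimate stated after it. There is $\bar q=\bar q(d,m,\mu)>2$
such that, for $2\le q\le\bar q$ and $E\in S^q$, the system $v-\dv(A^*\nabla v)=\dv E$ in
$\R^d$ has a unique solution with $v,\nabla v\in S^2$, and
\begin{equation}\label{meyers}
\|v\|_{S^2}+\|\nabla v\|_{S^q}\le C\|E\|_{S^q}.
\end{equation}
Fix $q\in(2,\bar q)$ and define $s,p_*,\gamma$ by
\begin{equation}\label{exponents}
\frac1s=\frac12-\frac1q,\qquad\frac1{p_*}=\frac1q-\frac1{\bar q},\qquad\gamma=\frac1{2s}.
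\end{equation}
We take $q$ so close to $2$ that $s>d$. Note that $p_*>2$ and $\gamma<1/4$. Put
\[
\eta=\sup_{j\in\Z}2^{-\gamma|j|}\kappa(2^j),\qquad
\vartheta(y)=\|A(\cdot+y)-A\|_{S^{p_*}} .
\]
The function $\vartheta$ is even and subadditive.

For $e\in\R^{m\times d}$, let $\chi=\chi^e$ be the approximate corrector of the adjoint
operator at unit scale, and let $Q=Q^e$ be its flux:
\begin{equation}\label{corrector}
Q=A^*(e+\nabla\chi),\qquad\dv Q=\chi\quad\text{in }\R^d .
\end{equation}
Both are linear in $e$. Let $|e|=1$. By \eqref{meyers},
$\|\chi\|_{S^2}+\|\nabla\chi\|_{S^{\bar q}}+\|Q\|_{S^{\bar q}}\le C$.
The difference $v=\chi(\cdot+y)-\chi$ solves $v-\dv(A^*\nabla v)=\dv E$ with
$E=(A^*(\cdot+y)-A^*)(e+\nabla\chi(\cdot+y))$. Also $Q(\cdot+y)-Q=A^*\nabla v+E$.
H\"older's inequality and \eqref{meyers} now give
\begin{equation}\label{diff}
\|\nabla\chi(\cdot+y)-\nabla\chi\|_{S^q}+\|Q(\cdot+y)-Q\|_{S^q}\le C\vartheta(y).
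\end{equation}

\subsection{Estimates by the heat semigroup}

Let $\Gamma_t$ be the heat kernel, and write $X_t=\Gamma_t*X$. Convolution with an $L^1$
kernel is bounded on $S^q$, because the norm is translation invariant.

\begin{lemma}\label{lem-chain}
For $0<r\le1$ and $y\in\R^d$,
\[
\inf_{|z|\le r}\vartheta(y-z)\le C\eta\,(r^{-\gamma}+|y|^d).
\]
\end{lemma}

\begin{proof}
A covering argument gives $\|X\|_{S^{p_*}}\le C\max\{1,t^{d/p_*}\}\|X\|_{S^{p_*}_t}$ for all
$t>0$. Since $d/p_*+\gamma\le d$, it follows that
\[
\sup_{|y|\le2^{j+1}}\ \inf_{|z|\le2^j}\vartheta(y-z)\le C\eta\,(2^{-\gamma j}+2^{dj})
\qquad\text{for }j\in\Z .
\]
If $|y|\le r$, take $z=y$. Otherwise apply this inequality successively for all $j$ with
$r/2<2^j<|y|$, in decreasing order, and use the subadditivity of $\vartheta$.
\end{proof}

\begin{lemma}\label{lem-heat}
Let $X\in S^q$ satisfy $\|X(\cdot+y)-X\|_{S^q}\le\vartheta(y)$ for all $y$. Then
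$\|\nabla X_1\|_{L^\infty}\le C\eta$, and
\[
\|\nabla X_t\|_{S^q}+t^{1/2}\|\nabla^2X_t\|_{S^q}\le C\eta\,t^{-(1+\gamma)/2}
\qquad\text{for }0<t\le1 .
\]
\end{lemma}

\begin{proof}
Let $K=\sup_{0<t\le1}t^{(1+\gamma)/2}\|\nabla X_t\|_{S^q}$. This is finite, since
$\|\nabla X_t\|_{S^q}\le Ct^{-1/2}\|X\|_{S^q}$. Let $0<t\le1/2$ and $c\in(0,1)$. As
$\nabla\Gamma_t$ has integral zero,
\[
\nabla X_{2t}=\int_{\R^d}\big(X_t(\cdot-y)-X_t\big)\otimes\nabla\Gamma_t(y)\,dy .
\]
For $|z|\le c\sqrt t$ we have
\[
\|X_t(\cdot-y)-X_t\|_{S^q}\le\vartheta(y-z)+|z|\,\|\nabla X_t\|_{S^q}
\le\vartheta(y-z)+cKt^{-\gamma/2}.
\]
Take the infimum over $z$, and use Lemma \ref{lem-chain} together with
$\int|\nabla\Gamma_t|(1+|y|^d)\,dy\le Ct^{-1/2}$. We obtain
\[
\|\nabla X_{2t}\|_{S^q}\le C_1t^{-(1+\gamma)/2}\big(cK+c^{-\gamma}\eta\big),
\]
with $C_1\ge1$ independent of $c$. Hence $K\le2C_1(cK+c^{-\gamma}\eta)$, and the choice
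$c=1/(4C_1)$ gives $K\le C\eta$. The other two bounds follow from
$\nabla X_t=\Gamma_{t/2}*\nabla X_{t/2}$.
\end{proof}

Define $\sigma_t$ by
$(\sigma_t)^\alpha_{li}=\partial_l(Q_t)_i^\alpha-\partial_i(Q_t)^\alpha_l$. It is
skew-symmetric in $(l,i)$. With $(\dv\sigma_t)^\alpha_i=\partial_l(\sigma_t)^\alpha_{li}$,
equation \eqref{corrector} gives
\begin{equation}\label{hodge}
\Delta Q_t=\dv\sigma_t+\nabla\chi_t .
\end{equation}

\begin{lemma}\label{lem-corr}
Let $|e|=1$ and $0<t\le1$. If $Y=\Delta\chi_t$ or $Y=\sigma_t$, then
\begin{equation}\label{Y}
\|Y\|_{S^q}+t^{1/2}\|\nabla Y\|_{S^q}\le C\eta\,t^{-(1+\gamma)/2}.
\end{equation}
Moreover,
\begin{equation}\label{low}
\|\nabla\chi_t\|_{S^q}\le C\eta\,t^{-\gamma/2},\qquad
\|\chi\|_{S^2}+\|\nabla Q_1\|_{L^\infty}\le C\eta .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{diff}, Lemma \ref{lem-heat} applies to fixed multiples of $\nabla\chi$ and $Q$.
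This gives \eqref{Y} and the bound for $\nabla Q_1$. Since $\chi_1=\dv Q_1$, it also gives
$\|\chi_1\|_{S^q}+\|\nabla\chi_1\|_{S^q}\le C\eta$. Now use \eqref{Y} in
$\chi_t=\chi_1-\int_t^1\Delta\chi_{t'}\,dt'$. We get
$\|\nabla\chi_t\|_{S^q}\le C\eta t^{-\gamma/2}$ and $\|\chi_t\|_{S^q}\le C\eta$.
Let $t\to0$ in the last bound.
\end{proof}

\subsection{The flux estimate}

\begin{theorem}\label{thm-flux}
There is a constant matrix $\Ah$, satisfying
\begin{equation}\label{ell-hat}
\Ah\xi\cdot\xi\ge\tfrac\mu2|\xi|^2,\qquad|\Ah|\le C,
\end{equation}
with the following property. Let $U\subset B_2$ be open, and suppose that
$U_t=\{x\in U:\dist(x,\partial U)\le t\}$ satisfies $|U_t|\le Kt$ for all $t>0$.
If $u\in H^1(U;\R^m)$ solves $\cL(u)=\dv E$ in $U$, then for every field $V$,
\begin{equation}\label{flux}
\Big|\int_U(A-\Ah)\nabla u\cdot V\Big|\le
C_K\big\{\eta\|\nabla u\|_{L^2(U)}+\|E\|_{L^2(U)}\big\}
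\big\{\|V\|_{L^\infty(U)}+\|\nabla V\|_{L^s(U)}\big\},
\end{equation}
where $C_K$ depends only on $d,m,\mu$ and $K$.
\end{theorem}

\begin{proof}
Define $\Ah$ by $\Ah^*e=Q^e_1(0)=\int\Gamma_1Q^e$. Then $|\Ah|\le C$. Let $|e|=1$. Testing
\eqref{corrector} with $\Gamma_1\chi$ gives
\[
\Ah e\cdot e=\int\Gamma_1\,Q\cdot(e+\nabla\chi)+\int\Gamma_1|\chi|^2
+\int Q\cdot(\chi\otimes\nabla\Gamma_1).
\]
By \eqref{ell} and Jensen's inequality, the first integral is at least
$\mu|e+\nabla\chi_1(0)|^2$. Both $|\nabla\chi_1(0)|$ and the modulus of the last integral are
at most $C\|\chi\|_{S^2}\le C\eta$. Thus $\Ah e\cdot e\ge\mu-C\eta$, and \eqref{ell-hat} holds
if $\eta\le c_*$, for some $c_*=c_*(d,m,\mu)>0$. If $\eta>c_*$, we redefine $\Ah=\mu I$, and
\eqref{flux} is trivial. Assume from now on that $\eta\le c_*$.

By subtracting the $H^1_0(U)$ solution of $\cL(u')=\dv E$, we reduce to the case $E=0$.
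By linearity we may assume that $\|\nabla u\|_{L^2(U)}\le1$ and $V=\psi e$, where $|e|=1$ and
$\psi$ is scalar with $\|\psi\|_{L^\infty(U)}+\|\nabla\psi\|_{L^s(U)}\le1$. We have
\[
(A-\Ah)\nabla u\cdot e=\nabla u\cdot\big(Q-Q_1(0)\big)-A\nabla u\cdot\nabla\chi .
\]
Into this identity we insert the decompositions
\[
Q=Q_1-\int_0^1(\dv\sigma_t+\nabla\chi_t)\,dt,\qquad
\nabla\chi=\nabla\chi_1-\int_0^1\nabla\Delta\chi_t\,dt .
\]
The first uses \eqref{hodge}, and the improper integrals converge in $L^2(U)$.
By \eqref{low}, the terms $Q_1-Q_1(0)$, $\nabla\chi_1$ and $\int_0^1\nabla\chi_t\,dt$ have
$L^2(U)$ norm at most $C\eta$. It therefore suffices to prove that, for $0<t\le1$,
\begin{equation}\label{claim}
\Big|\int_U\psi\,A\nabla u\cdot\nabla\Delta\chi_t\Big|
+\Big|\int_U\psi\,\nabla u\cdot\dv\sigma_t\Big|\le C_K\,\eta\,t^{-1+\gamma/2}.
\end{equation}

Each integral has the form $\int_U\psi\,W\cdot\nabla Y$, where $|W|\le C|\nabla u|$ and $Y$ is
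as in \eqref{Y}. In both cases
\begin{equation}\label{null}
\int_UW\cdot\nabla(\varphi Y)=0
\quad\text{for every scalar }\varphi\in H^1(U)\text{ with compact support in }U .
\end{equation}
For the first integral this is the equation $\cL(u)=0$. For the second it follows from the
skew-symmetry of $\sigma_t$. Let $\zeta$ be a Lipschitz function with $0\le\zeta\le1$,
$\zeta=0$ on $U_{\sqrt t}$, $\zeta=1$ on $U\setminus U_{2\sqrt t}$, and
$|\nabla\zeta|\le t^{-1/2}$. Then
\[
\psi\nabla Y=\nabla(\psi\zeta Y)-\zeta\,Y\otimes\nabla\psi+\psi\nabla\big((1-\zeta)Y\big).
\]
By \eqref{null}, the first term does not contribute. The last term is supported in
$U_{2\sqrt t}$. H\"older's inequality, with $\frac12+\frac1q+\frac1s=1$, and \eqref{Y} give
\[
\begin{aligned}
\Big|\int_U\psi\,W\cdot\nabla Y\Big|
&\le C\|Y\|_{S^q}+C|U_{2\sqrt t}|^{1/s}\big(\|\nabla Y\|_{S^q}+t^{-1/2}\|Y\|_{S^q}\big)\\
&\le C_K\,\eta\,\big(t^{-(1+\gamma)/2}+t^{\gamma}\,t^{-1-\gamma/2}\big).
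\end{aligned}
\]
Since $\gamma<1/2$, this proves \eqref{claim}.
\end{proof}

\section{The iteration scheme}

This section contains the two elementary lemmas on which the iteration rests. The first is a
variant of \cite[Lemma 3.1]{AS}. It allows errors that are not monotone, and it records the
dependence on their sum.

\begin{lemma}\label{lem-iter}
Let $G_k,H_k,M_k,\epsilon_k,\beta_k\ge0$ for $k_0\le k\le k_1$, and let $n\ge1$ and $Z\ge0$.
Suppose that $\sum_k\beta_k\le Z$, that $G_{k_1}+M_{k_1}\le C_0Z$, and that $H_k\le C_0Z$ for
$k>k_1-n$. Suppose also that, whenever the indices are in range,
\begin{align}
H_{k-n}&\le\tfrac12H_k+C_0(\epsilon_kG_k+\beta_k),\label{it1}\\
M_{k-1}&\le M_k+C_0H_k,\label{it2}\\
G_{k-1}&\le\tfrac12G_k+C_0(H_k+M_k+Z).\label{it3}
\end{align}
Then $G_{k_0}\le CZ\exp\big(C\sum_k\epsilon_k\big)$, where $C$ depends only on $C_0$ and $n$.
\end{lemma}

\begin{proof}
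Put $\Sigma_j=Z+\sum_{j<k\le k_1}\epsilon_kG_k$, which is nonincreasing in $j$. Summing
\eqref{it1} gives
\[
\sum_{k\ge j}H_k\le nC_0Z+\tfrac12\sum_{k\ge j}H_k+C_0\Sigma_j,
\]
so $\sum_{k\ge j}H_k\le C\Sigma_j$. By \eqref{it2}, $M_j\le C\Sigma_j$. Then \eqref{it3} yields
$G_{j-1}\le\frac12G_j+C\Sigma_j$, and downward induction gives $G_j\le C\Sigma_j$ with a larger
$C$. Consequently $\Sigma_{j-1}\le(1+C\epsilon_j)\Sigma_j$. Since $\Sigma_{k_1}=Z$, the lemma
follows.
\end{proof}

We treat three cases at once: interior (I), Dirichlet (D) and Neumann (N). Let $\cB_r=B_r$ in
case (I), and $\cB_r=B_r\cap\{x_d>0\}$ in cases (D) and (N). Let $T_r=B_r\cap\{x_d=0\}$.
The letter $P$ denotes an affine function with values in $\R^m$.

\begin{lemma}\label{lem-const}
Let $\Ah$ be a constant matrix satisfying \eqref{ell-hat}, and let $w\in H^1(\cB_{1/2};\R^m)$
solve $\dv(\Ah\nabla w)=0$. In case {\rm(D)} assume that $w$ is affine on $T_{1/2}$. In case
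{\rm(N)} assume that its conormal derivative is constant on $T_{1/2}$. Then
\[
\|\nabla^2w\|_{L^\infty(\cB_{1/4})}\le C\inf_P\|w-P\|_{L^1(\cB_{1/2})}.
\]
\end{lemma}

\begin{proof}
Since $w-P$ satisfies the same hypotheses, it suffices to prove the bound with $P=0$.
In case (I) this is the standard interior estimate. In the other cases, let $\lambda$ be the
affine or constant boundary datum. By the regularity theory for constant coefficients, $w$ is
smooth up to $T_{1/2}$, and
\[
\|\nabla^2w\|_{L^\infty(\cB_{1/4})}\le C\big\{\|w\|_{L^1(\cB_{1/2})}+|\lambda|\big\},
\]
where $|\lambda|$ is any fixed norm on affine functions. It remains to bound $|\lambda|$.
For $\varphi\in C_0^\infty(B_{1/2};\R^m)$, Green's formula reads
\[
\int_{T_{1/2}}\Big\{(\mathbf n\cdot\Ah\nabla w)\cdot\varphi
-w\cdot(\mathbf n\cdot\Ah^*\nabla\varphi)\Big\}
=-\int_{\cB_{1/2}}w\cdot\dv(\Ah^*\nabla\varphi).
\]
The matrix $(\widehat a_{dd}^{\alpha\beta})$ is invertible by \eqref{ell-hat}. So we may
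prescribe both $\varphi$ and $\mathbf n\cdot\Ah^*\nabla\varphi$ on $T_{1/2}$. Fix a nonzero
cut-off function $\zeta\ge0$ supported in $T_{1/4}$. Prescribe the pair $(0,\zeta\lambda)$ in
case (D) and $(\zeta\lambda,0)$ in case (N), with $\|\varphi\|_{C^2}\le C|\lambda|$. Then
\[
c|\lambda|^2\le\int_{T_{1/2}}\zeta\,\lambda\cdot\lambda\le C|\lambda|\,\|w\|_{L^1(\cB_{1/2})},
\]
as required.
\end{proof}

\section{Local Lipschitz estimates and proof of Theorem \ref{thm-general}}

In this section we combine Theorem \ref{thm-flux} with the lemmas of Section 3.
Let $\phi\in C^1(\R^{d-1})$ satisfy $\phi(0)=0$ and $|\nabla\phi|\le1$, with $\phi=0$ in case
(I). The map $\Lambda(x)=(x',x_d+\phi(x'))$ preserves volume, and both $\Lambda$ and
$\Lambda^{-1}$ are $2$-Lipschitz. Put $D_r=\Lambda(\cB_r)$ and $\Delta_r=\Lambda(T_r)$.

Let $R=2^{k_1}$, and let $u\in H^1(D_R;\R^m)$ be a weak solution of
\begin{equation}\label{local-eq}
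\cL(u)=F+\dv h\ \text{ in }D_R,\qquad
\begin{cases}
u=f\ \text{ on }\Delta_R&\text{in case (D)},\\
\mathbf n\cdot(A\nabla u+h)=g\ \text{ on }\Delta_R&\text{in case (N)}.
\end{cases}
\end{equation}
Define $b(x')$ to be $0$ in case (I), $\nabla_{x'}[f(x',\phi(x'))]$ in case (D), and
$g(x',\phi(x'))\sqrt{1+|\nabla\phi|^2}$ in case (N). We assume that $b$ is continuous.
For $k\le k_1$ put
\[
\tau_k=\sup_{|x'|<2^k}|\nabla\phi|,\qquad
\eta_k=\sup_{j\in\Z}2^{-\gamma|j-k|}\kappa(2^j),
\]
\[
\beta_k=2^k\Big(\fint_{D_{2^k}}|F|^2\Big)^{1/2}+\Big(\fint_{D_{2^k}}|h|^2\Big)^{1/2}
+\sup_{|x'|<2^k}|b(x')-b(0)| .
\]
With $v=u\circ\Lambda$, let
\[
G_k=\Big(\fint_{\cB_{2^k}}|\nabla v|^2\Big)^{1/2},\qquad
H_k=2^{-k}\min_P\fint_{\cB_{2^k}}|v-P|,\qquad M_k=|\nabla P_k|,
\]
where $P_k$ is a minimizer. The rescaling $u\mapsto2^{-k}u(2^k\cdot)$, with the corresponding
changes in $A$, $\phi$ and the data, shifts the index $k$ of all these quantities to $0$.
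So in the next two lemmas it is enough to work at unit scale, with $R\ge1$.

Changing variables in \eqref{local-eq} gives
\begin{equation}\label{flat}
\int_{\cB_1}\widetilde A\nabla v\cdot\nabla\varphi=\int_{\cB_1}E\cdot\nabla\varphi
+\int_{T_1}b(0)\cdot\varphi,\qquad\text{where }\|E\|_{L^2(\cB_1)}\le C\beta_0 .
\end{equation}
Here $\varphi\in H^1(\cB_1;\R^m)$ vanishes near $\partial B_1$, and also on $T_1$ in case (D).
The integral over $T_1$ is present only in case (N). To obtain this form, we have used
\[
\int_{\cB_1}(F\circ\Lambda)\cdot\varphi
=-\int_{\cB_1}\Big(\int_0^{x_d}F\circ\Lambda(x',t)\,dt\Big)\cdot\partial_d\varphi,
\]
and, in case (N),
\[
\int_{T_1}(b-b(0))\cdot\varphi=-\int_{\cB_1}(b(x')-b(0))\cdot\partial_d\varphi .
\]
The matrix $\widetilde A$ satisfies \eqref{ell} with a constant depending only on $\mu$, and
\begin{equation}\label{flat-err}
|\widetilde A\nabla v-(A\nabla u)\circ\Lambda|+|\nabla v-(\nabla u)\circ\Lambda|
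\le C\tau_0|\nabla v|\quad\text{in }\cB_1 .
\end{equation}
In case (D) let $f_1(x)=f(x',\phi(x'))-f(0)-b(0)x'$, and otherwise let $f_1=0$. Then
$|f_1|+|\nabla f_1|\le2\beta_0$ in $\cB_1$.

\begin{lemma}\label{lem-approx}
There are $\Ah$ and $w$ satisfying the hypotheses of Lemma \ref{lem-const} such that
\[
\|v-w\|_{L^1(\cB_{1/2})}\le C\big\{(\eta_0+\tau_0)G_0+\beta_0\big\}.
\]
\end{lemma}

\begin{proof}
Let $\Ah$ be given by Theorem \ref{thm-flux}, and write $\delta=(\eta_0+\tau_0)G_0+\beta_0$.
Fix a smooth domain $O$ with $\cB_{1/2}\subset O\subset\cB_1$. The set $U=\Lambda(O)$ satisfies
the hypothesis of Theorem \ref{thm-flux} with $K=K(d)$. By \eqref{flat}, $\cL(u)=\dv E'$ in $U$
for some $E'$ with $\|E'\|_{L^2(U)}\le C\beta_0$. Put
\[
W=(\Ah-\widetilde A)\nabla v+E-\Ah\nabla f_1 .
\]
Apply \eqref{flux} to the field $V\circ\Lambda^{-1}$. Using \eqref{flat-err} and $s>d$, we get
\begin{equation}\label{W}
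\Big|\int_OW\cdot V\Big|\le C\delta\,\|V\|_{W^{1,s}(O)}
\qquad\text{for all }V\in W^{1,s}(O;\R^{m\times d}).
\end{equation}

Let $\cV=H_0^1(O;\R^m)$ in cases (I) and (D). In case (N), let $\cV$ consist of the functions
in $H^1(O;\R^m)$ with mean zero. Let $z\in\cV$ solve
\[
\int_O\Ah\nabla z\cdot\nabla\varphi=\int_OW\cdot\nabla\varphi\qquad\text{for all }\varphi\in\cV .
\]
In case (N) this identity holds for all $\varphi\in H^1(O;\R^m)$. Set $w=v-f_1-z$. For test
functions as in \eqref{flat} that are supported in $B_{1/2}$,
\[
\int_{\cB_{1/2}}\Ah\nabla w\cdot\nabla\varphi
=\int_{\cB_{1/2}}(\widetilde A\nabla v-E)\cdot\nabla\varphi .
\]
Hence $\dv(\Ah\nabla w)=0$ in $\cB_{1/2}$. In case (N), $w$ has conormal derivative $b(0)$ on
$T_{1/2}$. In case (D), $w=f(0)+b(0)x'$ on $T_{1/2}$.

We estimate $z$ by duality. Given $\psi\in L^\infty(O;\R^m)$, let $\varphi\in\cV$ satisfy
$\int_O\Ah\nabla\xi\cdot\nabla\varphi=\int_O\xi\cdot\psi$ for all $\xi\in\cV$. This is a Dirichlet
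or Neumann problem, in a fixed smooth domain, for a system with constant coefficients satisfying
\eqref{ell-hat}. The estimates of \cite{ADN} give
$\|\varphi\|_{W^{2,s}(O)}\le C\|\psi\|_{L^s(O)}$. By \eqref{W},
\[
\Big|\int_Oz\cdot\psi\Big|=\Big|\int_OW\cdot\nabla\varphi\Big|\le C\delta\|\psi\|_{L^\infty(O)} .
\]
Thus $\|z\|_{L^1(O)}\le C\delta$. Since $v-w=f_1+z$, the proof is complete.
\end{proof}

\begin{lemma}\label{lem-step}
There is an integer $n=n(d,m,\mu)\ge2$ such that, for $k\le k_1$,
\begin{align}
H_{k-n}&\le\tfrac12H_k+C\big\{(\eta_k+\tau_k)G_k+\beta_k\big\},\label{s1}\\
M_{k-1}&\le M_k+CH_k,\label{s2}\\
G_{k-1}&\le\tfrac12G_k+C\big\{H_k+M_k+|b(0)|+\beta_k\big\}.\label{s3}
\end{align}
\end{lemma}

\begin{proof}
We may take $k=0$. Let $w$ be given by Lemma \ref{lem-approx}. By Taylor's formula and Lemma
\ref{lem-const},
\[
\begin{aligned}
H_{-n}&\le C2^{-n}\|\nabla^2w\|_{L^\infty(\cB_{1/4})}+C2^{n(d+1)}\|v-w\|_{L^1(\cB_{1/2})}\\
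&\le C2^{-n}H_0+C2^{n(d+1)}\|v-w\|_{L^1(\cB_{1/2})} .
\end{aligned}
\]
Choosing $n$ large gives \eqref{s1}. Next,
\[
|\nabla P_{-1}-\nabla P_0|\le C\|P_{-1}-P_0\|_{L^1(\cB_{1/2})}\le C(H_{-1}+H_0)\le CH_0,
\]
which gives \eqref{s2}.

For \eqref{s3}, let $v_0=v-P_0(0)$, so that $\|v_0\|_{L^1(\cB_1)}\le C(H_0+M_0)$.
Caccioppoli's inequality for \eqref{flat} gives
\begin{equation}\label{cacc}
G_{-1}\le C\big\{\|v_0\|_{L^2(\cB_1)}+\|v_0\|_{L^2(T_1)}+|b(0)|+\beta_0\big\}.
\end{equation}
Indeed, let $\zeta$ be a cut-off function. In cases (I) and (N) we test with $\zeta^2v_0$.
In case (D) we test with $\zeta^2(v-f(0)-b(0)x'-f_1)$, and note that
$|f(0)-P_0(0)|\le C\{\|v_0\|_{L^2(T_1)}+|b(0)|+\beta_0\}$.
The embeddings of $H^1(\cB_1)$ into $L^2(\cB_1)$ and $L^2(T_1)$ are compact. Hence, for every
$\theta>0$,
\[
\|v_0\|_{L^2(\cB_1)}+\|v_0\|_{L^2(T_1)}\le\theta\,G_0+C_\theta\|v_0\|_{L^1(\cB_1)} .
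\]
Inserting this in \eqref{cacc}, with $\theta$ small, proves \eqref{s3}.
\end{proof}

\begin{theorem}\label{thm-local}
Let $A$ satisfy \eqref{ell}, and let $u$ solve \eqref{local-eq} in one of the cases {\rm(I)},
{\rm(D)}, {\rm(N)}. If $r=2^{k_0}\le R=2^{k_1}$, then
\[
\Big(\fint_{D_r}|\nabla u|^2\Big)^{1/2}\le
C\exp\Big(C\sum_{k=k_0}^{k_1}\big(\kappa(2^k)+\tau_k\big)\Big)
\bigg\{\Big(\fint_{D_R}|\nabla u|^2\Big)^{1/2}+|b(0)|+\sum_{k=k_0}^{k_1}\beta_k\bigg\},
\]
where $C$ depends only on $d,m,\mu$.
\end{theorem}

\begin{proof}
Let $Z$ be the expression in braces, and let $\epsilon_k=\eta_k+\tau_k$. By Poincar\'e's
inequality, $H_k+M_k\le CG_k\le CZ$ for $k_1-n<k\le k_1$. By Lemma \ref{lem-step}, we may apply
Lemma \ref{lem-iter}. It remains to note that, since $\kappa\le2/\mu$,
\[
\sum_{k=k_0}^{k_1}\eta_k\le\sum_{j\in\Z}\kappa(2^j)\sum_{k=k_0}^{k_1}2^{-\gamma|j-k|}
\le C+C\sum_{j=k_0}^{k_1}\kappa(2^j).\qedhere
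\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-general}]
Replacing $A$ by $A(\cdot/\e)$, we may assume $\e=1$ and write $u=u_\e$. Constants may now
depend on $p$ and $\Omega$. The energy estimate gives $\|\nabla u\|_{L^2(\Omega)}\le C\cD$,
which proves \eqref{general-est} when $r$ is bounded below.

There is $R=2^{k_1}\le1$, depending only on $\Omega$, with the following property. Around any
boundary point, after a translation and a rotation, we are in the setting of this section, with
$\nabla\phi(0)=0$, $\Delta_R\subset\partial\Omega$, $\sum_{k\le k_1}\tau_k\le C$, and
\[
\Omega\cap B_{t/2}\subset D_t\subset\Omega\cap B_{2t}\qquad\text{for }t\le R .
\]
Replace $h$ by $h-h(0)$, and $g$ by $g-\mathbf n\cdot h(0)$. This does not change the problem.
We have $2^k(\fint_{D_{2^k}}|F|^2)^{1/2}\le C2^{k(1-d/p)}\|F\|_{L^p(\Omega)}$. Since $h$,
$\nabla f$, $g$ and $\nabla\phi$ are Dini continuous, it follows that
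$|b(0)|+\sum_{k\le k_1}\beta_k\le C\cD$. Theorem \ref{thm-local} now gives \eqref{general-est}
for $x\in\partial\Omega$.

Let $x\in\Omega$, and let $x_0\in\partial\Omega$ be a nearest point, at distance $\delta$.
If $r\ge\delta/2$, then $B(x,r)\subset B(x_0,3r)$, and \eqref{general-est} follows from the
estimate at $x_0$. Thus \eqref{general-est} holds for $r\ge r_1=\min\{\delta/2,R\}$. If $r<r_1$,
apply case (I) of Theorem \ref{thm-local}, centered at $x$ and with $h-h(x)$ in place of $h$,
between dyadic radii comparable to $r$ and $r_1$. Combine the result with the estimate at
radius $r_1$.
\end{proof}

\section{Counting scales and proof of Theorems \ref{thm-main} and \ref{thm-entropy}}

Letting $r\to0$ in \eqref{general-est} at the Lebesgue points of $|\nabla u_\e|^2$, we obtain
\begin{equation}\label{sup}
\|\nabla u_\e\|_{L^\infty(\Omega)}\le
C\exp\Big(C\sum_{k\le0}\kappa_\infty(2^k/\e)\Big)\,\cD .
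\end{equation}
It remains to estimate the sum. The next lemma rests on the observation that the number of
separated translates doubles at each scale where $\kappa_\infty$ is large.

\begin{lemma}\label{lem-count}
For every $t>0$, we have $\sum_{k\in\Z}\kappa_\infty(2^kt)\le3\,\cE(A)$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ with $\cN(\delta)<\infty$. Call a set $S\subset\R^d$ separated if
$\|A(\cdot+x)-A(\cdot+x')\|_\infty>\delta$ for all distinct $x,x'\in S$. Let $n(r)$ be the largest
cardinality of a separated subset of $\overline{B_r}$. Then $n$ is nondecreasing and
$1\le n\le\cN(\delta)$.

Suppose that $\kappa_\infty(r)>\delta$. There is $y$ with $|y|\le2r$ such that
$\|A(\cdot+y)-A(\cdot+z)\|_\infty>\delta$ for all $|z|\le r$. Let $S\subset\overline{B_{r/2}}$ be
separated. For $x,x'\in S$,
\[
\|A(\cdot+y+x)-A(\cdot+x')\|_\infty=\|A(\cdot+y)-A(\cdot+x'-x)\|_\infty>\delta .
\]
Hence $S$ and $y+S$ are disjoint, and their union is a separated subset of $\overline{B_{4r}}$.
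This shows that $n(4r)\ge2n(r/2)$.

As $k$ runs over a residue class modulo $3$, the intervals $(2^{k-1}t,2^{k+2}t)$ are disjoint.
So each class contains at most $\log_2\cN(\delta)$ integers $k$ with $\kappa_\infty(2^kt)>\delta$.
Therefore
\[
\#\{k:\kappa_\infty(2^kt)>\delta\}\le3\log_2\cN(\delta),
\]
and we integrate in $\delta$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{thm-main} and \ref{thm-entropy}]
Theorem \ref{thm-entropy} follows from \eqref{sup} and Lemma \ref{lem-count}.
For Theorem \ref{thm-main}, use \eqref{kappa-le} with $\omega_A$ when $2^k\le\e$, and with $\rho$
when $2^k>\e$. Both functions are monotone and bounded by $2/\mu$, so
\[
\sum_{k\le0}\kappa_\infty(2^k/\e)\le C+C\int_0^1\omega_A(t)\,\frac{dt}t
+C\int_1^{\max\{1,1/\e\}}\rho(R)\,\frac{dR}R .
\]
Insert this in \eqref{sup}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Suppose that for each $j\ge1$ the translates of $A$ can be divided into $n_j$ classes of
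$L^\infty$ diameter at most $d_j$, where $1=n_1\le n_2\le\cdots$ and $d_j\to0$.
Then $\cN(\delta)\le n_j$ whenever $d_j\le\delta$. Using the first such $j$, we get
$\log_2\cN(\delta)\le\sum_{j:\,d_j>\delta}\log_2(n_{j+1}/n_j)$. Thus
\[
\cE(A)\le\sum_{j\ge1}d_j\log_2(n_{j+1}/n_j).
\]

In case (i), classify $A(\cdot+y)$ by the dyadic cube of side $2^{1-j}$ that contains $My$ modulo
$\Z^N$. Then $n_j=2^{N(j-1)}$ and $d_j=\omega_B(\sqrt N\,2^{1-j})$. So
$\cE(A)\le C_N\|B\|_{C^\Dini(\R^N)}$.

In case (ii), divide $[0,1)^d$ into cubes of side $j^{-2}$. Classify $A(\cdot+y)$ by the cubes
that contain $y/\e_1,\dots,y/\e_j$ modulo $\Z^d$. Then
\[
n_j=j^{2dj},\qquad d_j=2\sum_{\ell>j}\delta_\ell+\sqrt d\,j^{-2}\sum_{\ell\le j}\ell\,\delta_\ell .
\]
Since $\log_2(n_{j+1}/n_j)\le C\log(j+1)$, we obtain
$\cE(A)\le C\sum_\ell\ell\log(\ell+1)\,\delta_\ell$. In both cases Theorem \ref{thm-entropy}
applies.
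\end{proof}

\section{A counterexample and proof of Theorem \ref{thm-sharp}}

We work first in the plane. If $\Psi=(\Psi^1,\Psi^2)$ is smooth and $\det\nabla\Psi>0$, put
\[
A_\Psi=\det(\nabla\Psi)\,\big((\nabla\Psi)^T\nabla\Psi\big)^{-1}.
\]
Then $A_\Psi\nabla\Psi^1=(\partial_2\Psi^2,-\partial_1\Psi^2)$, and hence
\begin{equation}\label{harm}
\dv(A_\Psi\nabla\Psi^1)=0 .
\end{equation}
Because $d=2$, the matrix $A_\Psi$ does not change when $\nabla\Psi$ is multiplied by a positive
scalar function. We shall compose maps that contract strongly but are nearly conformal.

\begin{lemma}\label{lem-block}
Let $0\le a\le1/2$ and $L\ge1$. There are a smooth map $\Phi:\R^2\to\R^2$ and a number
$\ell\in[1,L^a]$ with the following properties.

{\rm(a)} $\Phi(y)=y$ for $|y|\le1$, and $\Phi(y)-y/\ell$ is $L\Z^2$-periodic.

{\rm(b)} $\nabla\Phi=\lambda\,(I-a\Pi)$, where $\lambda$ is a scalar function with
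$0<\lambda\le1$, and $\Pi$ is an $L\Z^2$-periodic symmetric matrix with $0\le\Pi\le I$.
For $j\ge1$, $|\nabla^j\Pi|\le C_j$ and $|\nabla^{j+1}\Phi|\le C_ja$, with $C_j$ independent of
$a$ and $L$.

{\rm(c)} $|\Phi(y)|\le e^{5a}\,|y|\,\big(\min\{|y|,L\}\big)^{-a}$ for $y\ne0$.
\end{lemma}

\begin{proof}
If $L\le4$, take $\Phi(y)=y$, $\ell=1$ and $\Pi=0$. Let $L>4$. Fix a smooth function $\zeta$ with
$0\le\zeta\le1$, $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. Set
\[
\theta(t)=\int_{-\infty}^t\zeta(t')\,\zeta\big(\log(L/4)-t'\big)\,dt' .
\]
Then $0\le\theta'\le1$ and $\theta(t)\ge\min\{t,\log L\}-4$. Also $\theta=0$ for $t\le0$, and
$\theta$ equals a constant $\theta_\infty\le\log L$ for $t\ge\log(L/4)$. Put
$\ell=e^{a\theta_\infty}$ and
\[
\Phi(y)=e^{-a\theta(\log|y|)}\,y\qquad\text{for }y\in[-L/2,L/2]^2 .
\]
In this square, $\Phi(y)=y/\ell$ when $|y|\ge L/4$. So $\Phi$ has a smooth extension satisfying (a).
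In the square,
\[
\nabla\Phi=e^{-a\theta(\log|y|)}\Big(I-a\,\theta'(\log|y|)\,\frac{y\otimes y}{|y|^2}\Big).
\]
This gives (b), since $\theta'(\log|y|)$ vanishes for $|y|\le1$ and all derivatives of $\theta$
are bounded independently of $L$.

In the square, (c) follows from the lower bound on $\theta$. For $0<|y|\le L/4$,
\[
|\ell\,\Phi(y)-y|\le|y|\Big\{\Big(\frac{L}{4|y|}\Big)^a-1\Big\}\le\frac{aL}4 .
\]
By periodicity, $|\ell\,\Phi(y)-y|\le aL/4$ in all of $\R^2$. Outside the square $|y|\ge L/2$, and
so $|\Phi(y)|\le(1+a)|y|/\ell\le e^{5a}L^{-a}|y|$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-sharp}]
\emph{Step 1: the coefficients.} Let $d=2$. For a small absolute constant $c_0\in(0,1/2)$ and
$k\ge1$, put
\[
a_k=c_0\big(\rho_0(2^k)-\rho_0(2^{k+1})\big),\qquad\text{so that}\quad
\sum_{j\ge k}a_j=c_0\rho_0(2^k)\le c_0 .
\]
Start with $\Psi_0(x)=x$, $J_0=I$ and $m_0=1$. For $k\ge1$, let $L_k=2^k/m_{k-1}$. Let
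$\Phi_k,\ell_k,\Pi_k$ be given by Lemma \ref{lem-block} with $a=a_k$ and $L=L_k$, and define
\[
\Psi_k=\Phi_k\circ\Psi_{k-1},\qquad m_k=m_{k-1}\ell_k,\qquad
J_k=(I-a_k\,\Pi_k\circ\Psi_{k-1})\,J_{k-1}.
\]
By induction, $1\le m_k\le2^{k(a_1+\dots+a_k)}\le2^{k/2}$. In particular $L_k\ge2^{k/2}$.
By induction and (a),
\[
\Psi_k(x+2^k\nu)=\Psi_k(x)+2^k\nu/m_k\qquad\text{for }\nu\in\Z^2 .
\]
Thus $\Psi_{k-1}(x+2^k\nu)=\Psi_{k-1}(x)+L_k\nu$, and it follows that $J_k$ is
$2^k\Z^2$-periodic. By (b) and the chain rule, $\nabla\Psi_k$ is a positive scalar multiple of
$J_k$. Hence
\[
A_k:=A_{\Psi_k}=\det(J_k)\,(J_k^TJ_k)^{-1}
\]
is $2^k\Z^2$-periodic as well.

We have $|J_k|\le1$ and $|J_k-J_{k-1}|\le a_k$. If $c_0$ is small, $A_k$ therefore converges
uniformly to a symmetric matrix $A$ with $\frac12I\le A\le2I$, and
\[
\|A-A_k\|_\infty\le C\sum_{j>k}a_j=Cc_0\rho_0(2^{k+1}).
\]
If $2^k\le R<2^{k+1}$ with $k\ge0$, every $y$ is congruent modulo $2^k\Z^2$ to some $z$ with
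$|z|\le R$. So $\rho(R)\le2\|A-A_k\|_\infty\le\rho_0(R)$, again for $c_0$ small.

To see that $A$ is smooth, note that $|\nabla\Phi_k|\le1$ and $|\nabla\Psi_k|\le1$. By (b), the
chain rule and induction on $j$,
\[
\|\nabla^j\Psi_k\|_\infty\le\|\nabla^j\Psi_{k-1}\|_\infty+C_ja_k\qquad\text{for }j\ge2 .
\]
So each derivative of $\Psi_k$ is bounded uniformly in $k$. Consequently
$\|J_k-J_{k-1}\|_{C^j}\le C_ja_k\|J_{k-1}\|_{C^j}$, and $J_k$ converges in $C^j(\R^2)$ for every
$j$. Hence all derivatives of $A$ are bounded.

\medskip
\emph{Step 2: the entire solution.} Each $\Psi_k$ is the identity on $B_1$. By the bounds just
proved, a subsequence converges in $C^1_{\rm loc}$ to a map $\Psi$. By \eqref{harm}, $u=\Psi^1$
solves $\dv(A\nabla u)=0$ in $\R^2$, and $u=x_1$ in $B_1$.

Let $n\ge1$ and $|x|\le2^n$, and put
\[
s_n=\sum_{k\ge1}a_k\min\{k,n\}=c_0\sum_{j=1}^n\rho_0(2^j)\le n .
\]
We claim that $|\Psi(x)|\le C2^{n-s_n/2}$. This is clear if $|\Psi(x)|\le2^{n/2}$. Suppose instead
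that $|\Psi(x)|>2^{n/2}$. Since $|\Phi_k(y)|\le|y|$, the sequence $|\Psi_k(x)|$ is nonincreasing,
so all its terms exceed $2^{n/2}$. Then (c) and $L_k\ge2^{k/2}$ give
\[
|\Psi_k(x)|\le e^{5a_k}\,2^{-a_k\min\{k,n\}/2}\,|\Psi_{k-1}(x)| .
\]
Taking the product over $k$ proves the claim. Since $\rho_0$ is nonincreasing and at most $1$, the
claim implies \eqref{growth}. For $d\ge3$, use $\mathrm{diag}(A(x_1,x_2),I_{d-2})$ and
$u(x_1,x_2)$. This proves (i).

\medskip
\emph{Step 3: the boundary value problems.} Choose $r>0$ with $B_{4r}\subset\Omega$, and let
$0<\e<\min\{r,1\}$. Constants may now depend on $\Omega$. Write $A^\e=A(\cdot/\e)$ and
$v_\e(x)=\e u(x/\e)$. Then $\cL_\e(v_\e)=0$ and $v_\e=x_1$ in $B_\e$. By \eqref{growth} and
Caccioppoli's inequality,
\begin{equation}\label{small}
\|v_\e\|_{H^1(B_{3r})}\le C\exp\Big(-c\int_1^{1/\e}\rho_0(t)\,\frac{dt}t\Big).
\end{equation}
Let $\cV=H^1_0(\Omega)$ for the Dirichlet problem, and $\cV=H^1(\Omega)$ for the Neumann problem.
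Take $\varphi\in C_0^\infty(B_\e)$ with $\varphi\ge0$ and $\int\varphi=1$. Let $w\in\cV$, with mean
zero in the Neumann case, satisfy
\begin{equation}\label{dual}
\int_\Omega A^\e\nabla w\cdot\nabla\xi=\int_\Omega\varphi\,\partial_1\xi
\qquad\text{for all }\xi\in\cV .
\end{equation}
Let $F$ be bounded, with mean zero in the Neumann case, and let $u_\e$ be the corresponding
solution. Taking $\xi=u_\e$ and using the symmetry of $A$, we find
\[
\Big|\int_\Omega Fw\Big|=\Big|\int_\Omega\varphi\,\partial_1u_\e\Big|
\le K_\e\|F\|_{L^\infty(\Omega)} .
\]
Hence $\|w\|_{L^1(\Omega)}\le2K_\e$. Since $\cL_\e(w)=0$ in $B_{4r}\setminus\overline{B_r}$, the
local boundedness estimate of De Giorgi and Caccioppoli's inequality give
$\|w\|_{H^1(B_{3r}\setminus \overline{B_{2r}})}\le CK_\e$.

Finally, let $\zeta\in C_0^\infty(B_{3r})$ equal $1$ on $B_{2r}$. Take $\xi=\zeta v_\e$ in
\eqref{dual}, and use $\int A^\e\nabla v_\e\cdot\nabla(\zeta w)=0$. This gives
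\[
1=\int_\Omega A^\e\nabla w\cdot\nabla(\zeta v_\e)
=\int_\Omega\big(v_\e\,A^\e\nabla w-w\,A^\e\nabla v_\e\big)\cdot\nabla\zeta
\le CK_\e\|v_\e\|_{H^1(B_{3r})} .
\]
Together with \eqref{small}, this proves \eqref{lower}.
\end{proof}

\begin{remark}
The example also shows that the entropy condition is critical. Take $\rho_0(R)=1/\log(eR)$ in
Theorem \ref{thm-sharp}, and let $R=e^{C/\delta}$. Since $A$ is Lipschitz, its translates can be
covered by $(CR/\delta)^d$ sets of diameter at most $\delta$. So $\log\cN(\delta)\le C/\delta$ for
small $\delta$. In view of Theorem \ref{thm-entropy}, a bound $\log\cN(\delta)\le C\delta^{-a}$
guarantees uniform Lipschitz estimates exactly when $a<1$.
\end{remark}

\end{document}
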